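\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\def\R{\mathbb R}
\def\cP{\mathcal P}
\def\cN{\mathcal N}
\def\bM{\mathbb M}
\def\bS{\mathbb S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1} (#2).}

\begin{document}

\title{\bf Entire minimizers of Allen--Cahn systems with indicator potential: rigidity up to dimension three and its failure in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
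\maketitle

\begin{abstract}
We study bounded entire minimizers of the Allen--Cahn system whose potential is the characteristic function of the complement of a finite set of wells. No symmetry is assumed, and the number and position of the wells are arbitrary. In every dimension, the gradient of the solution of an obstacle problem with a convex piecewise affine obstacle is a minimizer. This gives junctions with free boundaries modeled on any convex polytope. For $n\le 3$ we prove that there are no other minimizers on $\R^n$. In particular the phases are convex, triple and tetrahedral junctions are unique, and at most $n+1$ affinely independent phases coexist. The dimension is sharp: on $\R^4$ we construct minimizers with any number of affinely independent phases.
\end{abstract}

\section{Introduction and Main Results}

This paper concerns maps $u:\R^n\to\R^m$ that minimize
\begin{equation}\label{J}
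J(u)=\int\big(|\nabla u|^2+\chi_{A^c}(u)\big)\,dx
\end{equation}
on the whole space. Our only hypothesis is

\medskip\noindent\textbf{(H)} The set of wells $A=\{a_1,\dots,a_N\}\subset\R^m$ is finite and nonempty.

\medskip\noindent
After a dilation, \eqref{J} is the Allen--Cahn energy $\int\frac12|\nabla u|^2+W(u)$ with $W=\chi_{A^c}$. It is the endpoint $\alpha=0$ of the family studied by Alikakos, Gazoulis and Zarnescu \cite{AGaZ}, in which $W$ behaves like $|u-a_i|^\alpha$ near the wells. The sets $\{u=a_i\}$ are called the \emph{phases}. A minimizer is harmonic outside them, and $|\nabla u|=1$ on the smooth part of their boundaries.

For two phases and a scalar unknown, the model result is Savin's theorem \cite{S}: entire minimizers of the Allen--Cahn equation are one-dimensional for $n\le7$. See \cite{CFFS} for the scalar equation with indicator potential. With three or more phases one expects junctions. For smooth potentials these were first found in equivariant classes \cite{BGS,GS,AFS}. Without symmetry, planar triple junctions were obtained in \cite{AG,SS}, and a planar four-junction appears in \cite{AFG}. The closest result to ours is due to Geng \cite{G}. He classifies the planar entire minimizers for one particular quartic potential with the symmetry of the equilateral triangle.

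For $0\le\alpha<2$, equivariant minimizers with free boundaries are constructed in \cite{AGaZ}, and the size of the interface is studied in \cite{AGeZ}. The paper \cite{AGaZ} leaves open whether three or more phases can coexist in an entire minimizer without symmetry. For $\alpha=0$ it also leaves open, even under symmetry, whether the interface has bounded width. Near a single well, \eqref{J} is the vectorial Bernoulli functional. We use its regularity theory \cite{MTV,DESV}; its linear blow-ups are studied in \cite{SV}.

We answer both questions of \cite{AGaZ} for \eqref{J} in every dimension, and we find all entire minimizers for $n\le3$.

\begin{definition}
A map $u\in W^{1,2}_{loc}(\mathcal O;\R^m)$ is a \emph{minimizer} in $\mathcal O$ if $J_B(u)\le J_B(v)$ whenever $B\Subset\mathcal O$ is open and $v-u\in W^{1,2}_0(B;\R^m)$. Here $J_B$ is the integral \eqref{J} over $B$. An \emph{entire minimizer} is a bounded minimizer in $\R^n$.
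\end{definition}

Given distinct points $\cP=\{p_1,\dots,p_k\}\subset\R^n$ and real numbers $b_i$, set
\[
\ell_i(x)=p_i\cdot x-b_i,\qquad \psi=\max_i\ell_i,\qquad C_i=\{\psi=\ell_i\},
\]
and let
\begin{equation}\label{obst}
\varphi_\psi=\inf\{g\in C(\R^n):\ g\ge\psi,\ \Delta g\le1\}
\end{equation}
be the solution of the obstacle problem with obstacle $\psi$.

\begin{definition}
Suppose that $\cP$ lies in a linear subspace $V\subset\R^n$. Let $L:\R^n\to\R^m$ be linear, isometric on $V$ and zero on $V^\perp$, and let $c\in\R^m$ satisfy $c+Lp_i\in A$ for all $i$. We call
\[
u=c+L\nabla\varphi_\psi
\]
an \emph{obstacle map}.
\end{definition}

\begin{theorem}\label{T1} ($n\ge1$) Every obstacle map is an entire minimizer. Its phases are convex, and
\[
u(x)=c+Lp_i\quad\text{whenever }B_{d_0}(x)\subset C_i,\qquad d_0=n\diam A .
\]
\end{theorem}

When all $b_i$ vanish, the $C_i$ are the normal cones of the polytope $\co(\cP)$, the convex hull of $\cP$. So the normal fan of any polytope of dimension at most $n$ with vertices in $A$ is realized by an entire minimizer, with an interface of bounded width. Wells that are not vertices can be included too.

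\begin{corollary}\label{C1}
If $A'\subset A$ spans an affine space of dimension at most $n$, there is an entire minimizer in which the phase of every well in $A'$ has nonempty interior.
\end{corollary}

\begin{remark}
Let $m=n$ and let $A$ be the orbit of $a_1\in\overline F$ under a reflection group with fundamental region $F$. Take $\psi=\max_i a_i\cdot x$. Then $\varphi_\psi$ is invariant, so $u=\nabla\varphi_\psi$ is equivariant. For a reflection $\gamma$ of the group, with unit normal $n_\gamma$, convexity of $\varphi_\psi$ gives
\[
0\le(u(x)-u(\gamma x))\cdot(x-\gamma x)=4(u(x)\cdot n_\gamma)(x\cdot n_\gamma).
\]
Hence $u(\overline F)\subset\overline F$. With Theorem \ref{T1}, this is the missing case $\alpha=0$ of \cite[Theorem 1]{AGaZ}. Here $u$ minimizes among all maps, equivariant or not.
\end{remark}

Our main result is the converse of Theorem \ref{T1}.

\begin{theorem}\label{T2} ($n\le3$) Under \textbf{(H)}, every entire minimizer is an obstacle map.
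\end{theorem}

\begin{corollary}\label{C2} Let $n\le3$.

1. The phases of an entire minimizer are convex, and its image lies in an affine space of dimension at most $n$.

2. If the wells are affinely independent, then each nonempty set of at most $n+1$ wells is the set of wells attained by exactly one entire minimizer, up to isometries of $\R^n$. There are no other entire minimizers.
\end{corollary}

Thus every nondegenerate triangle has exactly one triple junction, and every nondegenerate tetrahedron has exactly one quadruple junction in $\R^3$. One dimension higher, the number of independent phases is no longer bounded.

\begin{theorem}\label{T3} ($n\ge4$) For every $N\ge6$ there are affinely independent wells $a_1,\dots,a_N\in\R^{N-1}$ and an entire minimizer $u:\R^4\to\R^{N-1}$ all of whose $N$ phases have positive measure. Moreover
\[
u(R\,\cdot)\to\sum_{i=1}^Na_i\chi_{C_i}\quad\text{in }L^1_{loc}\text{ as }R\to\infty,
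\]
where the $C_i$ are the normal cones of a polytope with $N$ vertices in $\R^4$. Neither $u$ nor its cylindrical extension to $\R^n$, $n>4$, is an obstacle map.
\end{theorem}

\begin{remark}
The same threshold is known for sharp interfaces with equal surface tensions: compare Taylor's list of minimal cones in $\R^3$ \cite{T} with Brakke's cone over the hypercube in $\R^4$ \cite{B}. A minimal cone does not by itself yield an entire minimizer, because its vertex may split at a scale much larger than the width of the interface. Excluding this is the main point in Theorem \ref{T3}. We do not treat the range $0<\alpha<2$.
\end{remark}

The proofs rest on three tools.

\medskip\noindent\underline{The Calibration}

For $m=n$, the energy density is a null Lagrangian plus a sum of squares, and the squares vanish on gradients of solutions of \eqref{obst}. This is a diffuse version of the paired calibrations of Lawlor and Morgan \cite{LM}. A calibration by null Lagrangians is also the key to \cite{G}.

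\medskip\noindent\underline{The Stability Inequality}

In the scalar case one tests the second variation with $|\nabla u|$ and a logarithmic cutoff \cite{SZ,AC,CJK}. We use the two matrices $(\nabla u\nabla u^T)^{1/2}$ and $(\nabla u^T\nabla u)^{1/2}$ together. The first is controlled by minimality and the second by Gaffney's identity. They are coupled by a matrix inequality of Araki and Yamagami \cite{AY}. For $n\le3$ this forces the isometric factor in the polar decomposition of $\nabla u$ to be locally constant.

\medskip\noindent\underline{The Confinement Estimate}

In $\R^4$, suppose that the squares in the calibration have integral $D$, and that the map agrees with an obstacle map near infinity. Then its phases are essentially displaced by no more than $C(1+D)^{1/3}$. This allows us to fold a polytope into a higher-dimensional target without destroying the junction.

\medskip
Section 2 develops these tools and Section 3 proves the theorems. Appendix A contains the computation of the second variation. We write $(\nabla w)_{ij}=\partial_jw^i$, and $|\cdot|$ denotes both the Hilbert--Schmidt norm and Lebesgue measure.

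\section{Basic Lemmas}

\subsection{The Calibration}

Let $w\in W^{1,2}_{loc}(\R^n;\R^n)$, and let $\chi$ be the characteristic function of a set outside which $\nabla w=0$ a.e. Put
\[
\omega=\nabla w-\nabla w^T,\qquad h=\chi-\dv w,\qquad \cN(w)=(\dv w)^2-\tr\big((\nabla w)^2\big).
\]
Expanding the squares gives
\begin{equation}\label{cal}
|\nabla w|^2+\chi=h^2+\tfrac12|\omega|^2+2\dv w-\cN(w).
\end{equation}
For compactly supported $g\in W^{1,2}(\R^n;\R^n)$, two integrations by parts give
\begin{equation}\label{null}
\int\partial_jw^i\,\partial_ig^j=\int\dv w\,\dv g .
\end{equation}
Hence the integral of $2\dv w-\cN(w)$ over a ball depends only on the boundary values of $w$.

\subsection{The obstacle problem}

\begin{lemma}\label{thin}
Let $f\ge0$ be continuous and subharmonic in $B_R(x)$. Suppose that $|\{f>0\}\cap B_r(y)|\le C_0r^{n-1}$ for all balls $B_r(y)\subset B_R(x)$. Then $f(x)\le Ce^{-cR}\sup_{B_R(x)}f$, where $c,C>0$ depend only on $n$ and $C_0$.
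\end{lemma}

\begin{proof}
Fix $r$ with $C_0r^{n-1}\le\frac12|B_r|$. The mean value inequality gives $f(y)\le\frac12\sup_{B_r(y)}f$. Iterate.
\end{proof}

\begin{lemma}\label{Lob}
(i) The function $\varphi=\varphi_\psi$ is convex and $C^{1,1}$, its gradient takes values in $\co(\cP)$, and
\begin{equation}\label{eqphi}
\Delta\varphi=\chi_{\{\nabla\varphi\notin\cP\}}\quad\text{a.e.}
\end{equation}
Moreover $\varphi(x)=\ell_i(x)$ and $\nabla\varphi(x)=p_i$ if $B_d(x)\subset C_i$, where $d=n\diam\cP$.

(ii) Conversely, a convex, Lipschitz, $C^{1,1}$ solution of \eqref{eqphi} equals $\varphi_\psi$ for some $\psi$ with slopes in $\cP$.

In both cases $|\{\nabla\varphi\notin\cP\}\cap B_r(y)|\le Cr^{n-1}$ for all balls.
\end{lemma}

\begin{proof}
The last assertion follows by integrating \eqref{eqphi} over the ball.

(i) We may assume $d>0$. Let $\psi_d(x)$ be the average of $\psi$ over $B_d(x)$. Then $\psi\le\psi_d\le\psi+C$, and
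\[
\Delta\psi_d(x)=\frac1{|B_d|}\int_{\partial B_d(x)}(\nabla\psi-p_1)\cdot\nu\le1 .
\]
So $\psi\le\varphi\le\psi_d$, and $\varphi(x)=\ell_i(x)$ when $B_d(x)\subset C_i$.

If $g_1,g_2$ are admissible in \eqref{obst} and $0<s<1$, then $sg_1(\cdot+(1-s)y)+(1-s)g_2(\cdot-sy)$ is admissible too, because $\psi$ is convex. Hence $\varphi$ is convex. Since $\varphi\le\psi+C$, its subgradients lie in $\co(\cP)$. The function $\varphi-|x|^2/2n$ is a continuous infimum of superharmonic functions, so $\Delta\varphi\le1$. Therefore $0\le D^2\varphi\le I$.

Poisson modification in small balls shows that $\Delta\varphi=1$ on $\{\varphi>\psi\}$. Where $\varphi=\ell_i$ we have $\nabla\varphi=p_i$. Finally $D^2\varphi=0$ a.e.\ on $\{\nabla\varphi\in\cP\}$. This proves \eqref{eqphi}.

(ii) By the last assertion, $\nabla\varphi$ attains some points of $\cP$. Let $\psi$ be the maximum of the supporting affine functions of $\varphi$ with these slopes. Then $\{\varphi=\psi\}=\{\nabla\varphi\in\cP\}$, and $f=\varphi-\varphi_\psi\ge0$. On $\{f>0\}$ we have $\varphi>\psi$, so $\Delta f\ge0$ there. Thus $f$ is subharmonic, grows at most linearly, and satisfies the hypothesis of Lemma \ref{thin} for every $R$. Hence $f=0$.
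\end{proof}

\subsection{Regularity of $u$}

If $u$ is a minimizer and $\bar u$ is its harmonic replacement in a ball $B$, then
\begin{equation}\label{rep}
\int_B|\nabla(u-\bar u)|^2\le|B\cap\{u\in A\}| .
\end{equation}
In particular $u$ is harmonic in any open set in which $\{u\in A\}$ has measure zero.

\begin{lemma}\label{comp}
Let $u_k$ be locally uniformly bounded minimizers in $B_{R_k}$, with $R_k\to\infty$ and $A$ fixed. Then a subsequence converges strongly in $W^{1,2}_{loc}$ to a minimizer in $\R^n$.
\end{lemma}

\begin{proof}
By \eqref{rep} the sequence is bounded in $W^{1,2}_{loc}$. Let $u$ be a weak limit and let $v=u$ outside $B_r$. Compare $u_k$ with $\eta v+(1-\eta)u_k$, where $\eta$ is a cutoff equal to $1$ on $B_r$ and $0$ outside $B_{r+\delta}$. Convexity of $|\cdot|^2$ and strong $L^2$ convergence give
\[
\limsup J_{B_r}(u_k)\le J_{B_r}(v)+\int_{B_{r+\delta}\setminus B_r}(|\nabla u|^2+1).
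\]
Let $\delta\to0$. Lower semicontinuity shows that $u$ is a minimizer, and the choice $v=u$ gives strong convergence.
\end{proof}

From here to the end of Section \ref{Sstab}, $n=3$. An entire minimizer $u$ is uniformly continuous \cite[Lemma 2.1]{AGaZ}. So there is $r_0>0$ with the following property: if $u(x_0)=a\in A$, then $u$ maps $B_{2r_0}(x_0)$ into a closed ball around $a$ that contains no other well. Competitors can be projected onto this ball. Hence $u-a$ is a minimizer in $B_{2r_0}(x_0)$ for the single well $0$.

For a unit vector $\xi$, the function $f=\xi\cdot(u-a)$ is harmonic in $B_{2r_0}(x_0)\cap\{f\ne0\}$. Set
\[
I_\pm(r)=\frac1{r^2}\int_{B_r(x_0)}\frac{|\nabla f^\pm|^2}{|x-x_0|}\,dx .
\]
By the Alt--Caffarelli--Friedman formula \cite{ACF}, the product $I_+I_-$ is nondecreasing on $(0,r_0]$ and is bounded in terms of $r_0$ and $\sup|f|$.

\begin{lemma}\label{lip}
An entire minimizer is globally Lipschitz, and $J_{B_r}(u)\le Cr^2$ for $r\ge1$.
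\end{lemma}

\begin{proof}
We follow \cite{ACF}. By \eqref{rep}, the means of $f$ over $\partial B_r(x_0)$ and $\partial B_{r/2}(x_0)$ differ by at most $Cr$. Since $f(x_0)=0$, the mean of $f$ over $\partial B_r(x_0)$ is $O(r)$. Since $\Delta(f^\pm)^2=2|\nabla f^\pm|^2$, the mean of $(f^\pm)^2$ is at most $Cr^2I_\pm(r)$. So one of $f^\pm$ has mean $O(r)$, and then both do.

As $|f|$ is subharmonic, $|f|\le Cr$ on $B_{r/2}(x_0)$. Interior estimates for harmonic functions now give the Lipschitz bound. For the energy bound, interpolate between $u$ and $a_1$ in $B_r\setminus B_{r-1}$.
\end{proof}

We use the following known facts. Parts 1 and 2 are from \cite[Theorem 1.1 and Sections 2 and 4]{MTV}; there are no one-phase singular points in dimension three. Part 3 is contained in the main theorem of the preprint \cite{DESV}.

\begin{theoremA}
Let $v$ be a minimizer for $A=\{0\}$ in an open subset of $\R^3$. The free boundary $\partial\{v\neq0\}$ is the disjoint union of a relatively open regular part and a singular part.

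1. The regular part is a smooth surface. Locally $v$ vanishes on one side of it. On the other side $v$ is nonzero and smooth up to the surface, where $|\nabla v|=1$.

2. At a singular point $x_0$, every blow-up $\lim v(x_0+r_kx)/r_k$, $r_k\to0$, is a nonzero linear map. Its rank depends only on $x_0$. If the rank is one, its norm is at least $1$.

3. The singular points of rank $j$ form a countably $(3-j)$-rectifiable set.
\end{theoremA}

\subsection{The gradient estimate}

The singular points of rank one could have positive capacity. The next lemma will remove them.

\begin{lemma}\label{grad}
Let $u$ be an entire minimizer, or a Lipschitz minimizer in $\R^3$ for $A=\{0\}$. Let $|\xi|=1$, $f=\xi\cdot u$ and $\lambda=\|\nabla f\|_{L^\infty}>0$.

(i) Suppose that $u(x_0)\in A$ and that some blow-up of $f-f(x_0)$ at $x_0$ is linear with slope $\lambda$. Then, near $x_0$, $f$ is affine and $\{u\in A\}$ has measure zero.

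(ii) If $\lambda>1$ and $f$ is affine with slope $\lambda$ on some ball, then $f$ is affine on $\R^3$.

(iii) If $u$ is an entire minimizer, then $\lambda\le1$.
\end{lemma}

\begin{proof}
Suppose that $|\nabla f|=\lambda$ a.e.\ in a ball. Then $\{u\in A\}$ is null there, so $f$ is harmonic. A harmonic function whose gradient has constant length is affine. We call this observation $(\star)$.

(i) Let $\kappa=\int_{B_1}|x|^{-1}dx$. We always have $I_++I_-\le\kappa\lambda^2$. Lower semicontinuity along the blow-up and monotonicity give $I_+I_-\ge(\kappa\lambda^2/2)^2$ for small $r$. So $I_++I_-=\kappa\lambda^2$, and $(\star)$ applies.

(ii) Let $U$ be the interior of the set where $f$ agrees with the given affine function. If $U\neq\R^3$, take a ball in $U$ that touches $\partial U$ at a point $x_0$. By analyticity $u(x_0)\in A$, so $x_0$ is a free boundary point. It is not regular, because $|\nabla u|\ge\lambda>1$ in the ball. So the blow-ups of $f-f(x_0)$ at $x_0$ are linear. They have slope $\lambda$ on a half-space, hence everywhere. By (i), $x_0\in U$, a contradiction.

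(iii) Suppose $\lambda>1$. Choose $x_k\notin\{u\in A\}$ with $|\nabla f(x_k)|\to\lambda$. Let $y_k$ be a nearest point of $\{u\in A\}$ and $d_k=|x_k-y_k|$. We pass to subsequences freely and assume $u(y_k)=a$.

If $\inf d_k>0$, then $u(x_k+\cdot)$ converges to an entire minimizer $v$. The function $\xi\cdot v$ is harmonic near $0$, and $|\nabla(\xi\cdot v)|$ attains its maximum $\lambda$ at $0$. So $\xi\cdot v$ is affine near $0$, and by (ii) on $\R^3$. This is impossible, since $v$ is bounded.

If $d_k\to0$, then $(u(y_k+d_k\,\cdot)-a)/d_k$ converges to a Lipschitz minimizer $v$ for the single well $0$. The same argument shows that $\xi\cdot v$ is linear with slope $\lambda$. As in (i), monotonicity implies that the quantities $I_\pm$ centered at $y_k$ satisfy $I_+(r_0)+I_-(r_0)\to\kappa\lambda^2$. By Lemma \ref{comp}, $u(y_k+\cdot)$ converges to an entire minimizer $\tilde v$ with $|\nabla(\xi\cdot\tilde v)|=\lambda$ a.e.\ in $B_{r_0}$. Now $(\star)$ and (ii) give the same contradiction.
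\end{proof}

\subsection{The Stability Inequality}\label{Sstab}

Let $u$ be an entire minimizer on $\R^3$. Let $\Omega$ be the largest open set in which $\{u\in A\}$ has measure zero. Then $u$ is harmonic in $\Omega$, and $u\in A$ outside $\Omega$. Let $\Sigma\subset\partial\Omega$ be the set of regular free boundary points, and put $Z=\partial\Omega\setminus\Sigma$. The set $Z$ is closed and consists of singular points.

At a singular point of rank one, a blow-up has the form $s\,\xi\otimes\nu$ with unit vectors $\xi,\nu$ and $s\ge1$. Lemma \ref{grad}(iii) gives $s=\lambda=1$, and then Lemma \ref{grad}(i) shows that the point belongs to $\Omega$. So the points of $Z$ have rank at least two, and by Theorem A the set $Z$ has $\sigma$-finite length. Sets of finite length in $\R^3$ have zero capacity \cite[Section 4.7]{EG}, and capacity is countably subadditive. Hence
\begin{equation}\label{cap}
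Z\text{ has zero capacity.}
\end{equation}

Write $M=\nabla u$. On $\Sigma$, let $\nu$ be the unit normal pointing into $\Omega$, and let $H=\dv_\Sigma\nu$ and $\xi=\partial_\nu u$. Since $u$ is harmonic in $\Omega$ and locally constant on $\Sigma$,
\begin{equation}\label{bc}
M=\xi\otimes\nu,\qquad|\xi|=1,\qquad\partial_\nu|M|^2=2\,\xi\cdot u_{\nu\nu}=-2H\qquad\text{on }\Sigma .
\end{equation}
A \emph{test field} is a vector- or matrix-valued field $X$ that is locally Lipschitz on $\Omega\cup\Sigma$ and has compact support in that set. For test fields we define
\[
Q(X)=\int_\Omega|\nabla X|^2-\int_\Sigma H|X|^2 .
\]

\begin{lemma}\label{Qpos}
Let $X$ be a test field. Then $Q(X)\ge0$ in each of the following cases.

(i) $X$ is $\R^m$-valued and parallel to $\xi$ on $\Sigma$.

(ii) $X$ is $\R^3$-valued and parallel to $\nu$ on $\Sigma$.
\end{lemma}

The proof is in Appendix A. Consider now the symmetric matrices
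\[
\bM=\begin{pmatrix}0&M\\M^T&0\end{pmatrix},\qquad
\bS=(\bM^2)^{1/2}=\begin{pmatrix}(MM^T)^{1/2}&0\\0&(M^TM)^{1/2}\end{pmatrix}.
\]

\begin{lemma}\label{harm}
$\bS$ is harmonic in $\Omega$.
\end{lemma}

\begin{proof}
Let $B,B'$ be symmetric matrices with eigenvalues $\mu_i,\mu_j'$ and orthonormal eigenvectors $e_i,e_j'$. Then
\[
|B-B'|^2=\sum_{i,j}(\mu_i-\mu'_j)^2(e_i\cdot e_j')^2 .
\]
So $B\mapsto(B^2)^{1/2}$ is $1$-Lipschitz (cf.\ \cite{AY}). Therefore $|\nabla\bS|\le|\nabla\bM|$ a.e.\ in $\Omega$, while $|\bS|^2=|\bM|^2=2|M|^2$.

Call a matrix test field \emph{admissible} if on $\Sigma$ each of its columns has the form $(s\xi,s'\nu)$ with $s,s'\in\R$. By Lemma \ref{Qpos}, $Q\ge0$ on the vector space of admissible fields. Let $\eta$ be Lipschitz with compact support in $\R^3\setminus Z$. On $\Sigma$ the diagonal blocks of $\bS$ are $\xi\otimes\xi$ and $\nu\otimes\nu$, so $\eta\bS$ is admissible. Using $\Delta\bM=0$ and \eqref{bc}, we get
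\begin{equation}\label{stab}
\begin{aligned}
0\le Q(\eta\bS)\le Q(\eta\bM)
&=\int_\Omega|\bM|^2|\nabla\eta|^2+\frac12\int_\Omega\dv\big(\eta^2\nabla|\bM|^2\big)-2\int_\Sigma H\eta^2\\
&=2\int_\Omega|M|^2|\nabla\eta|^2 .
\end{aligned}
\end{equation}

By Lemma \ref{lip}, the logarithmic cutoff between $B_R$ and $B_{R^2}$ gives $\int|M|^2|\nabla\eta|^2\le C/\log R$. By \eqref{cap} and the boundedness of $M$, we can further cut off an arbitrarily small neighborhood of $Z\cap\overline B_{R^2}$ at an arbitrarily small cost. We obtain $\eta_k$ with $Q(\eta_k\bS)\to0$, such that $\eta_k=1$ on any given compact subset of $\Omega$ for large $k$.

Every smooth matrix field $X$ with compact support in $\Omega$ is admissible. For large $k$, the Cauchy--Schwarz inequality for $Q$ gives
\[
\Big(\int_\Omega\nabla\bS\cdot\nabla X\Big)^2\le Q(\eta_k\bS)\,Q(X)\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{The Confinement Estimate}\label{Sconf}

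Now let $n=4$. Let $P\subset\R^4$ be a convex polytope with nonempty interior and vertex set $\cP=\{p_i\}$. Take $\ell_i(x)=p_i\cdot x$, so that the $C_i$ are the normal cones of $P$, and let $\varphi=\varphi_\psi$. By Lemma \ref{Lob}, $\varphi$ touches each $\ell_i$. Hence $\{\nabla\varphi=p_i\}=\{\varphi=\ell_i\}\subset C_i$.

Consider any map $w\in W^{1,2}_{loc}(\R^4;P)$ that equals $\nabla\varphi$ outside a compact set. No minimality is assumed. Take $\chi=\chi_{\{w\notin\cP\}}$ in \eqref{cal}, and set
\[
D=\int_{\R^4}\big(h^2+\tfrac12|\omega|^2\big),\qquad\rho_0=(1+D)^{1/3}.
\]
The integrand vanishes a.e.\ outside a compact set, and also a.e.\ where $\chi=0$.

\begin{lemma}\label{conf}
There is $C_0=C_0(P)$, and for each $\delta\in(0,1)$ there is $\Lambda=\Lambda(P,\delta)\ge1$, such that for all $\rho\ge\Lambda\rho_0$ and $x\in\R^4$:

(i) $\int_{B_\rho(x)}(|\nabla w|^2+\chi)\le C_0\rho^3$;

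(ii) $|\{w=p_i\}\cap B_\rho(x)|<\delta\rho^4$ if $\dist(x,C_i)>C_0\rho$.
\end{lemma}

\begin{proof}
The constants $c,C$ depend only on $P$.

\step1{Energy bound} Fix a center $x$ and a vertex $p$, and put
\[
E(r)=\int_{B_r(x)}(|\nabla w|^2+\chi),\qquad F(r)=\int_{B_r(x)}(|\nabla w|^2+\chi_{\{w\ne p\}}).
\]
Replace $w$ by $p+\eta(w-p)$, where $\eta=0$ on $B_r(x)$, $\eta=1$ outside $B_{r+1}(x)$, and $|\nabla\eta|\le1$. By \eqref{cal}, this lowers the energy by at most $D$. Hence
\begin{equation}\label{cut}
E(r)\le D+C\big(F(r+1)-F(r)\big).
\end{equation}
We have $F(r+1)-F(r)\le E(r+1)-E(r)+C(r+1)^3$. So $E(r)\le\sigma E(r+1)+D+C(r+1)^3$ with $\sigma<1$. Since $E$ has polynomial growth, iteration gives $E(r)\le Cr^3$ for $r\ge\rho_0$. This proves (i). By the Cauchy--Schwarz inequality it also gives
\begin{equation}\label{L1}
\int_{B_r(x)}(|\omega|+|h|)\le Cr^{3/2}D^{1/2},\qquad r\ge\rho_0 .
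\end{equation}

\step2{Clean-up} We show that there is $\delta_0=\delta_0(P)>0$ such that, for $s\ge C\rho_0$,
\begin{equation}\label{clean}
|\{w\neq p\}\cap B_{2s}(x)|\le\delta_0s^4\quad\Longrightarrow\quad|\{w\neq p\}\cap B_s(x)|\le C\rho_0^4 .
\end{equation}
The argument is that of the density estimate in \cite{CC}. For $r\in[s,2s]$ the function $|w-p|$ vanishes on half of $B_r(x)$. The Sobolev--Poincar\'e inequality gives $\|w-p\|_{L^{4/3}(B_r(x))}\le C\int_{B_r(x)}|\nabla w|\le CE(r)$. Hence $F(r)\le E(r)+CE(r)^{4/3}$.

Suppose that $F(s)\ge C_1\rho_0^4$ with $C_1$ large. Then $E(r)\ge cF(r)^{3/4}\ge2D$ on $[s,2s]$, and \eqref{cut} yields $F(r+1)-F(r)\ge cF(r)^{3/4}$. Since $F\ge1$, each unit step increases $F^{1/4}$ by a fixed amount. So $F(2s)\ge cs^4$. But $F(2s)\le Cs^3+\delta_0s^4$, which is a contradiction for $\delta_0$ small and $s$ large.

\step3{Spreading of a phase} Fix vectors $e_i$ with $B_{17}(e_i)\subset C_i$. We claim that for $\Lambda$ large and $s\ge\Lambda\rho_0$,
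\begin{equation}\label{spread}
|\{w=p_i\}\cap B_s(y)|\ge\tfrac\delta{16}s^4\quad\Longrightarrow\quad|\{w\ne p_i\}\cap B_{8s}(y+se_i)|\le C\rho_0^4 .
\end{equation}
By \eqref{clean}, it is enough to show that $|\{w\ne p_i\}\cap B_{16s}(y+se_i)|\le\delta_0s^4$. Suppose this fails for a sequence $w_k,y_k,s_k$ with $s_k/\rho_{0,k}\to\infty$.

By Step 1, a subsequence of $w_k(y_k+s_k\,\cdot)$ converges in $L^1_{loc}$ to some $w_\infty\in BV_{loc}(\R^4;\cP)$. By \eqref{L1}, the measure $Dw_\infty$ is symmetric and has nonnegative trace. It consists only of jumps, so its density has rank one, and is therefore positive semidefinite. Thus $w_\infty=\nabla\Phi$ with $\Phi$ convex.

There is $z\in B_1$ with $\nabla\Phi(z)=p_i$. Since $\Phi$ is convex and $\nabla\Phi\in P$,
\[
\ell_i(x-z)\le\Phi(x)-\Phi(z)\le\psi(x-z).
\]
Hence $w_\infty=p_i$ on $z+C_i\supset B_{16}(e_i)$. The rescaled maps take values in $\cP$ outside sets whose measure tends locally to zero. So they equal $p_i$ on all of $B_{16}(e_i)$ except a set of vanishing measure. This contradiction proves \eqref{spread}.

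Now suppose that $|\{w=p_i\}\cap B_\rho(x)|\ge\delta\rho^4$. Then
\begin{equation}\label{cone}
|\{w\neq p_i\}\cap B_{4s}(x+se_i)|\le C\rho_0^4\qquad\text{for all }s\ge\rho .
\end{equation}
Indeed, for $s\in[\rho,2\rho]$ this follows from \eqref{spread} with $y=x$. If \eqref{cone} holds for $s$, then \eqref{spread} with $y=x+se_i$ gives it for $2s$.

\step4{Circulation} Let $g=w-\nabla\varphi$. It has compact support and $\nabla g-\nabla g^T=\omega$. For $a\in B_1$ put $y_a=x+\rho(e_i+a)$ and
\[
\mathcal I_j(a)=\int_0^\infty g\big(y_a+s(e_j+a)\big)\cdot(e_j+a)\,ds .
\]
The direction $e_j+a$ lies in the interior of $C_j$. So $w\cdot(e_j+a)\le p_j\cdot(e_j+a)$, and $\varphi=\ell_j$ far out on the ray. Therefore
\begin{align*}
\mathcal I_j(a)&\le(\varphi-\ell_j)(y_a)\qquad\text{for every }j,\\
\mathcal I_i(a)&\ge(\varphi-\ell_i)(y_a)-C\int_\rho^\infty\chi_{\{w\ne p_i\}}\big(x+s(e_i+a)\big)\,ds .
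\end{align*}
By \eqref{cone}, the average over $a\in B_1$ of the last integral is at most $C\rho_0^4\rho^{-3}\le C\rho$.

Stokes' theorem on the plane sector between the two rays gives
\[
|\mathcal I_i(a)-\mathcal I_j(a)|\le C\int_0^\infty\!\!\int_0^\infty|\omega|\big(x+(\rho+s)e_i+s'e_j+(\rho+s+s')a\big)\,ds\,ds' .
\]
We use this only after averaging in $a$, when it follows for $g\in W^{1,2}$ by approximation. For fixed $s,s'$, the average of the integrand is the mean of $|\omega|$ over a ball of radius $\tau=\rho+s+s'$. By \eqref{L1}, the average of the right side is at most
\[
C\int_\rho^\infty\tau\cdot\tau^{-4}\,\tau^{3/2}D^{1/2}\,d\tau\le C(D/\rho)^{1/2}\le C\rho .
\]
(The corresponding integral diverges in dimension three.)

Combining these estimates, $(p_j-p_i)\cdot(x+\rho e_i)\le C\rho$ for all $j$. Since $(p_i-p_j)\cdot e_i>0$ for $j\neq i$, it follows that $x+C\rho e_i\in C_i$ for a larger constant $C$. This proves (ii).
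\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{C1}}

Let $u=c+L\nabla\varphi$ with $\varphi=\varphi_\psi$. By Lemma \ref{Lob}, $\nabla\varphi\in V$, so $L^T(u-c)=\nabla\varphi$ and $|\nabla u|=|D^2\varphi|$. We have $u\in A$ where $\nabla\varphi\in\cP$, and $D^2\varphi=0$ a.e.\ on $\{u\in A\}$. So \eqref{eqphi} gives $\Delta\varphi=\chi_{A^c}(u)$ a.e.

For a competitor $v$, apply \eqref{cal} with $w=L^T(v-c)$ and $\chi=\chi_{A^c}(v)$:
\[
|\nabla v|^2+\chi_{A^c}(v)\ge|\nabla w|^2+\chi\ge2\dv w-\cN(w).
\]
Equality holds for $v=u$, and the integral of the right side depends only on boundary values. Hence $u$ is a minimizer. Its phases are level sets of the gradient of a convex function, so they are convex. The last assertion of the theorem is part of Lemma \ref{Lob}.

For the corollary, let $\cP\subset\R^n$ be a congruent copy of $A'$ and take $b_i=\tau|p_i|^2/2$. The $C_i$ are then the Voronoi cells of the points $\tau p_i$. For large $\tau$ each of them contains a ball of radius $2d_0$. \qed

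\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C2}}

It is enough to find a convex $\varphi\in C^{1,1}$ and a linear map $L$ such that
\begin{equation}\label{goal}
\nabla u=LD^2\varphi,\qquad\Delta\varphi=\chi_{A^c}(u)\qquad\text{a.e.},
\end{equation}
where $L$ is isometric on the span $V$ of the ranges of the matrices $D^2\varphi(x)$, and zero on $V^\perp$. Indeed, after subtracting a linear function from $\varphi$ we have $\nabla\varphi\in V$ and $u=c+L\nabla\varphi$. Then $\nabla\varphi$ is bounded, and Lemma \ref{Lob}(ii) applies with $\cP=\{p\in V:c+Lp\in A\}$.

If $n<3$, extend $u$ to $\R^3$ independently of the new variables. By Fubini's theorem the extension is an entire minimizer. If it satisfies \eqref{goal}, then $D^2\varphi=L^T\nabla u$ annihilates the new directions, so $u$ satisfies \eqref{goal} as well.

We therefore assume $n=3$ and use the notation of Section \ref{Sstab}. If $\Omega=\emptyset$, then $u$ is a constant well. Otherwise let $U$ be a component of $\Omega$.

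\step1{The polar decomposition} By Lemma \ref{harm}, the matrices $\bM_\pm=\frac12(\bS\pm\bM)$ are harmonic in $U$. They are the positive and negative parts of $\bM$, so they are positive semidefinite. For a fixed vector $e$, the harmonic function $e\cdot\bM_\pm e\ge0$ is either positive or identically zero in $U$. So the kernels of $\bM_\pm$ are constant in $U$. The same is then true of the orthogonal projections $\Pi_\pm$ onto their ranges.

Write $M(x)=L_xT(x)$, where $T=(M^TM)^{1/2}$ and $L_x$ is isometric on the range of $T(x)$ and zero on its orthogonal complement. The singular value decomposition gives
\[
\Pi_+-\Pi_-=\begin{pmatrix}0&L_x\\L_x^T&0\end{pmatrix}.
\]
Hence $L_x=L_U$ is constant in $U$, and $T=\nabla(L_U^Tu)$. Since $T$ is symmetric, $\nabla\tr T=\Delta(L_U^Tu)=0$ in $U$.

The boundary $\partial U$ meets $\Sigma$. Otherwise $\partial U\subset Z$. As $Z$ is closed and has zero area, $\R^3\setminus Z$ is connected, so we would have $U=\R^3\setminus Z$. This contradicts the energy bound in Lemma \ref{lip}. On $\Sigma$ we have $T=\nu\otimes\nu$. Therefore $\tr T=1$ in $U$.

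\step2{The potential} Near a point of $\partial U$ where $u=a$, we have $u=a$ on $\partial U$. So $(u-a)\chi_U$ is Lipschitz there, with gradient $M\chi_U$. Thus $T\chi_U$ is locally a gradient on all of $\R^3$. It is also bounded, symmetric and positive semidefinite. Hence there is a convex $\varphi_U\in C^{1,1}(\R^3)$ with
\[
D^2\varphi_U=T\chi_U,\qquad\Delta\varphi_U=\chi_U,\qquad M\chi_U=L_UD^2\varphi_U .
\]
If $\Omega$ is connected, this is \eqref{goal}.

\step3{Several components} Let $U'$ be another component. On $U'$ the function $\varphi_U$ agrees with an affine function $\ell$. The set $K=\{\varphi_U=\ell\}$ is closed and convex, and contains $U'$. It is the closure of its interior, where $\Delta\varphi_U=0$, so $K\cap U=\emptyset$. Also $\partial K\subset\overline U$. Indeed, near a point of $K\setminus\overline U$ the nonnegative function $\varphi_U-\ell$ is affine, and so vanishes.

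Exchanging $U$ and $U'$, we get a closed convex set $K'\supset\overline U$ with $K'\cap U'=\emptyset$. If $K$ were not a half-space, each of its interior points would lie on a segment with endpoints in $\partial K$ \cite[Theorem 18.4]{R}. Since $\partial K\subset K'$, this would give $U'\subset K'$, which is false.

So the convex function $\varphi_U-\ell$ vanishes on a half-space, and therefore depends on a single variable $x\cdot e_U$. Up to a null set, $U$ is then a union of planes orthogonal to $e_U$. The components are disjoint, so all the vectors $e_U$ are parallel. We conclude that $u(x)=\gamma(x\cdot e)$ with $|e|=1$ and $|\gamma'|=\chi_{A^c}(\gamma)$ a.e.

The curve $\gamma$ is a minimizer on $\R$. Otherwise a one-dimensional competitor would gain $cR^2$ on a cylinder of radius $R$, while cutting it off costs $O(R)$. By Lemma \ref{lip}, $\gamma$ has finite energy. So it has limits $a^\pm\in A$ at $\pm\infty$, and it takes these values at points arbitrarily far out. Between two such points its energy is twice its length. The competitor that runs along the segment from $a^-$ to $a^+$ at unit speed, and then stops, has energy $2|a^+-a^-|$. So the length of $\gamma$ is $|a^+-a^-|$, and $\gamma'=\chi_{A^c}(\gamma)\,\xi$ for a fixed unit vector $\xi$. This is \eqref{goal} with $L=\xi\otimes e$. Theorem \ref{T2} is proved.

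\medskip
Part 1 of Corollary \ref{C2} is immediate. For part 2, the points $p_i$ of an obstacle map are now affinely independent. Each $C_i$ is a translate of a cone with nonempty interior, and $u$ takes values in the convex hull of the wells $c+Lp_i$. So exactly these wells are attained.

The wells determine $\cP$ up to a translation and an orthogonal map. The translation adds a linear function to $\varphi_\psi$, and the orthogonal map is a change of the variable $x$. By affine independence, any change of the $b_i$ amounts to translating $x$ and adding a constant to $\psi$. This gives uniqueness, and existence follows from Theorem \ref{T1}. \qed

\subsection{Proof of Theorem \ref{T3}}

\step1{The wells} We build a stacked polytope $P\subset\R^4$ with $N$ vertices. Start from a simplex. For $k=1,\dots,N-5$, choose a facet of the current polytope and add a new vertex just outside it, close to its centroid. Let $f_k$ be the affine function with unit gradient $\nu_k$ that vanishes on this facet and is positive at the new vertex.

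The result is a simplicial polytope $P$, triangulated by the initial simplex and the $N-5$ added ones. If each new vertex is close enough to the centroid, then no $f_k$ changes sign on a simplex of the triangulation. Indeed, by induction a later facet lies on one side of $\{f_k=0\}$. It is not contained in this hyperplane, so its centroid lies strictly on that side.

Write the points of $\R^{N-1}=\R^4\times\R^{N-5}$ as $(w,y)$. Define
\[
\iota(p)=\big(p,f_1(p)^+,\dots,f_{N-5}(p)^+\big),\qquad a_i=\iota(p_i).
\]
Since $f_k$ is positive at the $k$-th added vertex and nonpositive at all earlier vertices, the $a_i$ are affinely independent. Since $\iota$ is affine on each simplex of the triangulation, $\iota(P)\subset\co(A)$. We give $\R^{N-1}$ the norm
\[
\|(w,y)\|^2=|w|^2+2\varepsilon\sum_ky_k(y_k-\nu_k\cdot w).
\]
For $0<\varepsilon<1/N$ this is a Euclidean norm, and we use it in \eqref{J}. In orthonormal coordinates we are in the setting of \textbf{(H)}. The constants below do not depend on $\varepsilon$.

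For a map $v=(w,y)$ with values in $\co(A)$, put $z^k_+=y_k$ and $z_-^k=y_k-f_k(w)$. These functions are bounded and nonnegative, and they equal $f_k(p_i)^\pm$ where $v=a_i$. Moreover $w\in P$, and $v\in A$ if and only if $w\in\cP$. Finally,
\begin{equation}\label{fold}
\|\nabla v\|^2=|\nabla w|^2+2\varepsilon\sum_k\nabla z_+^k\cdot\nabla z_-^k .
\end{equation}

\step2{Minimizers on balls} Let $\varphi$ be as in Section \ref{Sconf} and let $v_0=\iota(\nabla\varphi)$. For this map $z^k_\pm=f_k(\nabla\varphi)^\pm$, so the sum in \eqref{fold} vanishes a.e.

Let $v_R=(w,y)$ minimize $J_{B_R}$ among maps equal to $v_0$ outside $B_R$. After projecting onto $\co(A)$, we may assume that $v_R\in\co(A)$. Let $D$ be associated with $w$ as in Section \ref{Sconf}. By \eqref{cal} and \eqref{fold},
\begin{equation}\label{min}
0\ge J_{B_R}(v_R)-J_{B_R}(v_0)=D+2\varepsilon\sum_kI_k,\qquad I_k=\int\nabla z_+^k\cdot\nabla z_-^k .
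\end{equation}
We will prove that
\begin{equation}\label{Ik}
I_k\ge-C(1+D),\qquad C=C(P).
\end{equation}

\step3{Weights} Fix $k$ and drop it from the notation. Let $\delta>0$ be small, to be chosen in terms of $P$. Set $\rho=\Lambda\rho_0$, with $\Lambda\ge\max(8,1/\delta)$ as in Lemma \ref{conf}.

Let $\Gamma_\pm$ be the union of the cones $C_i$ with $\pm f(p_i)>0$. If $C_i\cap C_j\neq\{0\}$, then $p_i$ and $p_j$ lie in a common facet of $P$, on which $f$ does not change sign. Hence $\Gamma_+\cap\Gamma_-=\{0\}$. The function
\[
t(x)=\dist(x,\Gamma_-)-\dist(x,\Gamma_+)
\]
is $2$-Lipschitz, and $\pm t\ge c|x|$ on $\Gamma_\pm$. Put $\theta_\pm=(1+e^{\pm t/\rho})^{-1}$. Then $\theta_++\theta_-=1$ and $|\nabla\theta_\pm|\le2\theta_+\theta_-/\rho$. Define
\[
G=\sum_\pm\int\theta_\pm|\nabla z_\pm|^2,\qquad X=\frac1\rho\sum_\pm\int\theta_\pm z_\pm^2,\qquad Y=\sum_\pm\int\theta_\pm z_\pm^2\,\chi .
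\]

These integrals are finite. Indeed, the function $f(\nabla\varphi)^\pm$ is subharmonic off $\Gamma_\pm$, where it is positive only on $\{\nabla\varphi\notin\cP\}$. By Lemma \ref{thin} it decays exponentially in $\dist(x,\Gamma_\pm)$. By Caccioppoli's inequality, so does the $L^2$ norm of its gradient on unit balls. Since $t^\pm+\dist(x,\Gamma_\pm)\ge c|x|$, the integrands decay exponentially in $|x|$, in the mean over unit balls. This also justifies the integrations by parts below.

\step4{Proof of \eqref{Ik}} Let $\zeta=\theta_-z_--\theta_+z_+$. Then
\[
\nabla\zeta=\theta_-\nabla z_--\theta_+\nabla z_++(z_++z_-)\nabla\theta_-,\qquad\int|\nabla\zeta|^2\le C(G+X).
\]
Since $z_+-z_-=f(w)$, a direct computation gives
\begin{equation}\label{Iid}
I=G+\int\nabla f(w)\cdot\nabla\zeta-\int(z_++z_-)\nabla\theta_-\cdot\nabla(z_+-z_-).
\end{equation}
The last integral is at most $2X+2G/\rho\le2X+G/4$ in absolute value.

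For the first integral, write $\nabla f(w)=(\nabla w)\nu-\omega\nu$. Use \eqref{null} with $g=\zeta\nu$, together with $\dv w=\chi-h$ and $\int\partial_\nu\zeta=0$. We obtain
\[
\int\nabla f(w)\cdot\nabla\zeta=-\int\omega\nu\cdot\nabla\zeta-\int h\,\partial_\nu\zeta-\int(1-\chi)\,\partial_\nu\zeta .
\]
On $\{\chi=0\}$ the functions $z_\pm$ take finitely many values. So $\nabla z_\pm=0$ a.e.\ and $z_\pm\le Cz_\pm^2$ there, and the last term is bounded by $CX$. The other two terms are bounded by $CD^{1/2}(G+X)^{1/2}$. Therefore
\begin{equation}\label{I1}
I\ge\tfrac12G-C(X+D).
\end{equation}

Next we estimate $Y$. For either sign, the identity $\chi=\dv w+h$ gives
\[
\int\theta z^2\chi=\int\theta z^2h-\int w\cdot\big(2\theta z\nabla z+z^2\nabla\theta\big).
\]
Both $h$ and $\nabla z$ vanish a.e.\ where $\chi=0$. So $Y\le CY^{1/2}(D^{1/2}+G^{1/2})+CX$, and hence
\begin{equation}\label{Yb}
Y\le C(G+D+X).
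\end{equation}

To estimate $X$, cover $\R^4$ by balls $B=B_\rho(x)$ with bounded overlap. On each of them $\theta_\pm$ varies by a bounded factor. Suppose that $\dist(x,\Gamma_+)>C_0\rho$. The set $\{z_+>0\}$ is contained in the union of $\{\chi=1\}$ and the sets $\{w=p_i\}$ with $f(p_i)>0$. By Lemma \ref{conf}, its measure in $B$ is at most $C\delta\rho^4$. The H\"older and Sobolev--Poincar\'e inequalities give
\[
\int_Bz_+^2\le C\delta^{1/4}\rho\int_B|\nabla(z_+^2)|\le C\delta^{1/4}\rho\int_B\big(|\nabla z_+|^2+z_+^2\chi\big).
\]
On the remaining balls $\theta_+\le Ce^{-c|x|/\rho}$, so together they contribute at most $C\rho^3$ to $X$. The same reasoning applies to $z_-$. Thus
\[
X\le C\delta^{1/4}(G+Y)+C\rho^3,
\]
with $C$ independent of $\delta$. For small $\delta$, \eqref{Yb} then gives $X\le C\delta^{1/4}(G+D)+C\rho^3$. Insert this in \eqref{I1} and fix $\delta$ small enough. We get $I\ge-C(D+\rho^3)$. Since $\rho^3=\Lambda^3(1+D)$, this is \eqref{Ik}.

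\step5{Conclusion} By \eqref{min} and \eqref{Ik}, $D\le C\varepsilon(1+D)$. Fix $\varepsilon$ so small that this forces $D\le1$, for every $R$. By Lemma \ref{comp}, a subsequence of $v_R$ converges to an entire minimizer $u$, and we may assume convergence a.e.

Let $\delta\in(0,1)$ now be arbitrary and let $\rho\ge2\Lambda(P,\delta)$. Suppose that $\dist(x,C_j)>C_0\rho$ for all $j\ne i$. By Lemma \ref{conf} and Fatou's lemma,
\[
|\{u\neq a_i\}\cap B_\rho(x)|\le N\delta\rho^4+C_0\rho^3 .
\]
So every phase has positive measure, and $u(R\,\cdot)\to\sum_ia_i\chi_{C_i}$ in $L^1_{loc}$.

For an obstacle map, $\nabla u=LD^2\varphi$ with $D^2\varphi$ symmetric. Hence the dimension of the affine hull of its image equals the dimension of the span of the rows of the matrices $\nabla u(x)$. For our minimizer and its cylindrical extensions, the first number is $N-1\ge5$ and the second is at most $4$. None of them is an obstacle map. \qed

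\appendix
\section{The second variation}

We prove Lemma \ref{Qpos}. Extend $\xi$ and $\nu$ smoothly to a neighborhood of $\Sigma$. A field of either type is the sum of a Lipschitz multiple of the extension and a field that vanishes on $\Sigma$. By density we may therefore assume that $X$ is smooth.

\medskip\noindent(i) The computation is the vector form of the one in \cite{CJK}. Write $X=-g\xi$ on $\Sigma$. Choose a smooth vector field $\mathcal V$, compactly supported in a thin neighborhood of $\Sigma$, with $\mathcal V=g\nu$ on $\Sigma$. The field $X+M\mathcal V$ vanishes on $\Sigma$, and we extend it by zero outside $\Omega$. For small $t$, define $u_t$ by
\[
u_t(x+t\mathcal V(x))=u(x)+t\,(X+M\mathcal V)(x).
\]
Let $\Omega_t$ and $\Sigma_t$ be the images of $\Omega$ and $\Sigma$ under $x\mapsto x+t\mathcal V(x)$. All integrals below are restricted to a fixed large ball. Since $u_t\in A$ outside $\Omega_t$, the function
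\[
\mathcal E(t)=\int_{\Omega_t}(|\nabla u_t|^2+1)
\]
has a minimum at $t=0$.

Extend $u|_\Omega$ smoothly across $\Sigma$ to a map $\tilde u$, and extend $X$ likewise. Let $d$ be the signed distance from $\Sigma$, positive in $\Omega$. Then $\Delta\tilde u=O(|d|)$. By \eqref{bc}, $|\nabla\tilde u|^2=1-2Hd+O(d^2)$. In $\Omega_t$ we have $u_t-\tilde u=tX+O(t^2)$ in $C^1$. On $\Sigma_t$, locally, $u_t$ equals a well $a$.

Write $\int_{S_t}=\int_{\Omega\setminus\Omega_t}-\int_{\Omega_t\setminus\Omega}$, and let $\nu_t$ be the inner normal of $\Sigma_t$. Apply the divergence theorem, first in $\Omega_t$ and then between $\Sigma$ and $\Sigma_t$:
\[
2\int_{\Omega_t}\nabla\tilde u\cdot\nabla(u_t-\tilde u)=\int_{\Sigma_t}\partial_{\nu_t}|\tilde u-a|^2+O(|t|^3)=2\int_{S_t}|\nabla\tilde u|^2+O(|t|^3).
\]
Consequently
\[
\mathcal E(t)-\mathcal E(0)=\int_{S_t}\big(|\nabla\tilde u|^2-1\big)+t^2\int_\Omega|\nabla X|^2+O(|t|^3).
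\]
The surface $\Sigma_t$ is the normal graph $d=tg$ over $\Sigma$. So the first integral equals $-t^2\int_\Sigma Hg^2+O(|t|^3)$. Hence $0\le t^2Q(X)+O(|t|^3)$, and $Q(X)\ge0$.

\medskip\noindent(ii) This is Gaffney's identity, and it does not use minimality. We have $\cN(X)=\dv\big(X\dv X-(\nabla X)X\big)$. If $X=g\nu$ on $\Sigma$, then
\[
\int_\Omega\cN(X)=-\int_\Sigma g\,\dv_\Sigma(g\nu)=-\int_\Sigma Hg^2 .
\]
Therefore
\[
Q(X)=\int_\Omega\big(|\nabla X|^2+\cN(X)\big)=\int_\Omega\Big((\dv X)^2+\tfrac12|\nabla X-\nabla X^T|^2\Big)\ge0 .
\]
This completes the proof. \qed

\end{document}
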